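\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}

\title[Dehornoy-like and isolated orderings of $\Z*_{\Z}\Z$]{A short construction of the Dehornoy-like and isolated orderings of $\Z*_{\Z}\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito proved that the group $\langle x,y \mid x^{m}=y^{n}\rangle$ has a Dehornoy-like ordering, and an isolated left ordering whose positive cone is generated by two elements. We give a self-contained proof of about a page. Acyclicity comes from the motion of one point of the real line, and comparison from cutting a word and its inverse into pieces. The proof uses no ping-pong argument, no rewriting induction and no subword reversing.
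\end{abstract}

\maketitle

\section{Introduction}

A \emph{left ordering} of a group $G$ is a total order invariant under left multiplication. It is determined by its \emph{positive cone} $Q=\{g \mid 1<g\}$. A subsemigroup $Q$ of $G$ is a positive cone exactly when it has the following two properties.
\begin{description}
\item[Property A (acyclicity)] $1\notin Q$.
\item[Property C (comparison)] $G=Q\cup\{1\}\cup Q^{-1}$.
\end{description}
The left orderings form a space $\LO(G)$, with a subbasis consisting of the sets $\{Q \mid g\in Q\}$ for $g\in G$ \cite{si}. No positive cone properly contains another. Hence a cone generated as a semigroup by a finite set is the only cone containing that set, and it is an \emph{isolated} point of $\LO(G)$.

Dubrovina and Dubrovin \cite{dd} obtained finitely generated cones in the braid groups by modifying the Dehornoy ordering \cite{d1}. Ito \cite{i1} showed that there is a similar pair of orderings on each of the groups
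\[ G_{m,n}=\langle x,y \mid x^{m}=y^{n}\rangle \qquad (m,n\geq 2), \]
extending the case $n=2$ due to Navas \cite{n}. His theorem says that $s_{1}=xyx^{1-m}$ and $s_{2}=x^{m-1}y^{-1}$ define a Dehornoy-like ordering, and that $a=x$ and $b=yx^{1-m}$ generate a positive cone. The purpose of this paper is to give a simpler proof of both statements (Theorem \ref{thm:main}).

In \cite{n} and \cite{i1}, Property A is a ping-pong argument on the circle, applied to a positive word which has first been reduced. Property C is an induction which pushes negative letters through a normal form until no positive letter is left. The account in \cite{dnr} is organized in the same two steps. Dehornoy \cite{d2} deduces the isolated ordering quickly from a general criterion, but that criterion rests on the completeness of subword reversing for triangular presentations and on Ore's theorem. Ito's constructions for more general amalgams \cite{i2,i3} require longer inductions.

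Our proof of Property C starts from the two expressions
\[ b=yx^{1-m}=y^{1-n}x. \]
We write an element as $x^{k}w$, with $w$ a shortest possible word in $x^{-1}$ and $y$. The first expression shows at sight that $w$ is a product of $a$'s and $b$'s, and the second shows the same for $w^{-1}x$. So the sign of $k$ decides the sign of the element. For Property A we write down an action on $\R$ in which $b$ fixes $0$ and $a$ moves it to the right. We need neither faithfulness of this action nor uniqueness of a normal form.

Some ingredients are not new. Collecting the central powers of $x$ is standard, and the positive expression of $w$ is essentially the normal form of \cite{n,i1,i2}. Proving Property A with a point fixed by $s_{2}$ and moved by $s_{1}$ is the Nielsen--Thurston method \cite{sw}. Ito observed after \cite[Theorem 5]{i1} that it applies to $G_{m,n}$, using the ends of the Bass--Serre tree. We replace that action by a piecewise linear one, obtained by the usual device of conjugating the action of one factor. Signs are also read from normal forms, by counting syllables, in \cite{ds,ars}. The step we have not seen elsewhere is the cutting of $w^{-1}x$, which replaces the induction.

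Section 2.1 contains the definitions, and the proof is in Section 3.1. Section 2.2, which is not used later, treats Ito's Property $F$.

\section{Dehornoy-like orderings}

\subsection{Definitions}

Let $\mS=\{s_{1},\ldots,s_{r}\}$ be an ordered generating set of $G$. A word in $\mS\cup\mS^{-1}$ is \emph{$i$-positive} if $s_{i}$ occurs in it, while $s_{i}^{-1}$ and the letters $s_{j}^{\pm1}$ with $j<i$ do not. Let $\Sigma$ be the set of elements represented by an $i$-positive word for some $i$. It is a semigroup, since the product of an $i$-positive and a $j$-positive word is $\min(i,j)$-positive.

The \emph{twisted generating set} $\mA=\{a_{1},\ldots,a_{r}\}$ is given by
\[ a_{i}=(s_{i}\cdots s_{r})^{\varepsilon_{i}},\qquad \varepsilon_{i}=(-1)^{r-i+1}. \]
Let $P$ be the semigroup of nonempty products of elements of $\mA$.

\begin{defn}[\cite{i1}]
The set $\mS$ \emph{defines a Dehornoy-like ordering} if $\Sigma$ is a positive cone. The set $\mA$ \emph{defines an isolated ordering} if $P$ is a positive cone.
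\end{defn}

The following observation is \cite[Lemma 1]{i1}; we include the proof.

\begin{lem}\label{lem:incl}
$P\subset\Sigma\cup\Sigma^{-1}$. Hence Property A passes from $\Sigma$ to $P$, and Property C passes from $P$ to $\Sigma$.
\end{lem}
\begin{proof}
Take a nonempty word in $\mA$, and let $i$ be the least index occurring in it. Substituting the definitions of the $a_{j}$ gives an $i$-positive word if $\varepsilon_{i}=1$, and the inverse of one if $\varepsilon_{i}=-1$.
\end{proof}

\subsection{Property $F$}

Let $H_{i}$ be the subgroup, and $M_{i}$ the monoid, generated by $a_{i},\ldots,a_{r}$, with $H_{r+1}=M_{r+1}=\{1\}$. The group $H_{i}$ is also generated by $s_{i},\ldots,s_{r}$. The set $\mS$ has \emph{Property $F$} if $a_{i}^{-1}M_{i+1}^{-1}a_{i}$ and $a_{i}M_{i+1}^{-1}a_{i}^{-1}$ lie in $M_{i}$ for all $i$.

\begin{prop}\label{prop:F}
Suppose that $\mS$ has Property $F$. Then $\mS$ defines a Dehornoy-like ordering if and only if $\mA$ defines an isolated ordering and $H_{i}=M_{i}\cup M_{i}^{-1}$ for $1<i<r$.
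\end{prop}
\begin{proof}
Let $D_{i}$ be the semigroup generated by $H_{i+1}a_{i}H_{i+1}=H_{i+1}s_{i}^{\varepsilon_{i}}H_{i+1}$, so that $\Sigma=\bigcup_{i}D_{i}^{\varepsilon_{i}}$. We claim that
\begin{equation}\label{eq:claim}
H_{i+1}=M_{i+1}\cup M_{i+1}^{-1}\quad\Longrightarrow\quad D_{i}\subset P\cap M_{i}.
\end{equation}
The words in $a_{i},\ldots,a_{r}$ which contain $a_{i}$ represent the semigroup $Q_{i}=M_{i+1}a_{i}M_{i}=M_{i}a_{i}M_{i+1}$. Property $F$ and the hypothesis put $H_{i+1}a_{i}$ and $a_{i}H_{i+1}$ in $Q_{i}$. Hence $H_{i+1}Q_{i}=H_{i+1}a_{i}M_{i}$ and $Q_{i}H_{i+1}=M_{i}a_{i}H_{i+1}$ lie in $Q_{i}$. So $D_{i}\subset Q_{i}$, which proves \eqref{eq:claim}.

Suppose that $\Sigma$ is a cone. A nontrivial $g\in H_{i}$ lies in some $D_{j}^{\pm1}$. Here $j\geq i$, since otherwise multiplication by $g^{-1}\in H_{j+1}$ would give $1\in D_{j}^{\pm1}$. Thus $H_{i}=H_{i+1}\cup D_{i}\cup D_{i}^{-1}$, and descending induction with \eqref{eq:claim} gives $H_{i}=M_{i}\cup M_{i}^{-1}$ for every $i$. The case $i=1$ is Property C for $P$, and Lemma \ref{lem:incl} gives Property A.

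Conversely, suppose that $P$ is a cone and that the condition on the $H_{i}$ holds. It holds trivially for $i=r,r+1$, so every $D_{i}$ lies in $P$ by \eqref{eq:claim}. Hence $1\notin\Sigma$, and Lemma \ref{lem:incl} gives Property C.
\end{proof}

\begin{rem}
In \cite[Theorem 1]{i1} the equivalence is stated without the condition on the $H_{i}$. Proposition \ref{prop:F} gives the implication from Dehornoy-like to isolated orderings for every $r$, and the converse for $r\leq2$. For $r\geq3$, the proof of the converse in \cite{i1} uses the condition when it applies the inductive hypothesis to $H_{2}$. We do not know whether it can be dropped in that case. This does not affect Theorem \ref{thm:main}.
\end{rem}

\section{The orderings of $\Z*_{\Z}\Z$}

\subsection{Construction of the orderings}

Let $G=G_{m,n}$, and put
\[ \mS=\{s_{1}=xyx^{1-m},\ s_{2}=x^{m-1}y^{-1}\},\qquad \mA=\{a=x,\ b=yx^{1-m}\}. \]
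These sets generate $G$. Since $a=s_{1}s_{2}$ and $b=s_{2}^{-1}$, the set $\mA$ is the twisted generating set of $\mS$.

\begin{thm}[{Ito \cite[Theorem 4]{i1}}]\label{thm:main}
For all $m,n\geq2$:
\begin{enumerate}
\item $\mS$ defines a Dehornoy-like ordering $<_{D}$ of $G_{m,n}$.
\item $\mA$ defines an isolated left ordering $<_{A}$ of $G_{m,n}$.
\end{enumerate}
\end{thm}

The standing assumptions $m\geq n$ and $(m,n)\neq(2,2)$ of \cite{i1} are not needed. We begin with Property A.

\begin{lem}\label{lem:A}
$1\notin\Sigma$.
\end{lem}
\begin{proof}
Choose an increasing homeomorphism $\varphi$ of $\R$ with
\[ \varphi(0)=1-m,\qquad \varphi(1)=0,\qquad \varphi(t+n)=\varphi(t)+m. \]
For instance, put $\varphi(n)=1$, interpolate affinely on $[0,1]$ and on $[1,n]$, and extend by the last identity. Define increasing homeomorphisms by
\[ x(t)=t+1,\qquad y(\varphi(t))=\varphi(t+1). \]
Both $x^{m}$ and $y^{n}$ are the translation by $m$, so this is an action of $G$.

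We have $b(0)=y(1-m)=\varphi(1)=0$. Thus $s_{2}=b^{-1}$ fixes $0$, and $s_{1}=ab$ sends $0$ to $1$. It follows that $s_{2}^{\pm1}$ preserve both $[0,\infty)$ and $(0,\infty)$, while $s_{1}$ maps $[0,\infty)$ into $(0,\infty)$. So a $1$-positive word sends $0$ to a positive number, and is nontrivial.

A $2$-positive word is a positive power of $s_{2}$, so it remains to see that $s_{2}$ has infinite order. The homomorphism $G\to\Z$ given by $x\mapsto n$, $y\mapsto m$ sends $s_{2}$ to $(m-1)(n-1)-1$, which is nonzero unless $m=n=2$. In that case let $x$ and $y$ act as the reflections $t\mapsto -t$ and $t\mapsto 1-t$. Then $s_{2}$ acts as $t\mapsto t-1$.
\end{proof}

We turn to Property C.

\begin{lem}\label{lem:C}
$G=P\cup\{1\}\cup P^{-1}$.
\end{lem}
\begin{proof}
The element $z=x^{m}=y^{n}$ is central, and $b=yx^{1-m}=y^{1-n}x$. In particular $y=ba^{m-1}\in P$, and
\begin{align}
yx^{-i}&=ba^{m-1-i}\in P &&(0\leq i<m),\label{eq:first}\\
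y^{-j}x&=y^{n-1-j}b\in P &&(0\leq j<n).\label{eq:second}
\end{align}

Let $g\in G$. Since $x=zx^{-(m-1)}$ and $y^{-1}=z^{-1}y^{n-1}$, we can write $g=x^{k}w$, where $k\in\Z$ and $w$ is a possibly empty word in the two letters $x^{-1}$ and $y$. Choose such an expression with $w$ as short as possible. Then $w$ does not begin with $x^{-1}$ and contains neither $x^{-m}$ nor $y^{n}$, because any of these could be absorbed into $x^{k}$.

Cut $w$ before each letter $y$. The pieces have the form \eqref{eq:first}, so $w\in P\cup\{1\}$. Cut $w^{-1}x$, a word in $x$ and $y^{-1}$, after each letter $x$. The pieces have the form \eqref{eq:second}, so $w^{-1}x\in P$. Therefore
\[ g=a^{k}w\in P\cup\{1\}\ \text{ if }k\geq0,\qquad g^{-1}=(w^{-1}x)\,a^{-k-1}\in P\ \text{ if }k<0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:incl}, \ref{lem:A} and \ref{lem:C}, the semigroups $\Sigma$ and $P$ both have Properties A and C, so they are positive cones. The ordering given by $P$ is isolated because $P$ is generated by $a$ and $b$.
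\end{proof}

\begin{exam}
Let $(m,n)=(4,3)$ and $w=y^{2}x^{-3}yx^{-1}$. The two cuttings are
\begin{align*}
w&=(y)(yx^{-3})(yx^{-1})=ba^{3}\cdot b\cdot ba^{2},\\
w^{-1}x&=(x)(y^{-1}x)(x)(x)(y^{-2}x)=a\cdot ba^{3}b\cdot a\cdot a\cdot b.
\end{align*}
\end{exam}

\subsection{Signs and dynamics}

The two lemmas also describe the orderings explicitly. Part (2) below is the counterpart of \cite[Theorem 5]{i1} for our action.

\begin{cor}
Let $g\in G_{m,n}$.
\begin{enumerate}
\item If $g=x^{k}w$ as in the proof of Lemma \ref{lem:C}, then $1\leq_{A}g$ if and only if $k\geq0$.
\item For the action $x(t)=t+1$, $y(\varphi(t))=\varphi(t+1)$ of Lemma \ref{lem:A}, we have $1<_{D}g$ if and only if $g(0)>0$ or $g$ is a positive power of $s_{2}$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is the last line of the proof of Lemma \ref{lem:C}. For (2), Theorem \ref{thm:main} shows that $g$ is represented by a $1$-positive word, by the inverse of one, or by a power of $s_{2}$. In these three cases $g(0)$ is positive, negative and zero, respectively.
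\end{proof}

\end{document}
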